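\documentclass{article}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{fullpage}

\title{Density of $3$-flow-critical graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}

\begin{document}
\maketitle

\begin{abstract}
A graph is \emph{$3$-flow-critical} if it has no nowhere-zero $3$-flow, but acquires one when any edge is contracted. Li, Ma, Shi, Wang, and Wu proved that such a graph on $n$ vertices has at most $4n-10$ edges, and conjectured the bound $3n-8$ for $n\ge 7$, which would be tight. We prove the bound $3n-7$ for all $n\ge 5$, and a corresponding bound for circular $(2+1/p)$-flows. This falls one edge short of the conjecture. We show that the last edge can be removed for $7\le n\le 13$, and for all $n\ge 7$ if every triangle-free $5$-edge-connected graph is $\mathbb{Z}_3$-connected.
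\end{abstract}

\section{Introduction}

Graphs may have parallel edges but no loops; loops created by contraction are deleted. Let $q=2p+1\ge 3$. A \emph{boundary} of a graph $G$ is a mapping $\beta:V(G)\to\mathbb{Z}_q$ whose values sum to zero. A \emph{$\beta$-orientation} is an orientation in which the outdegree minus the indegree of each vertex $v$ is congruent to $\beta(v)$ modulo $q$. A graph has a circular nowhere-zero $(2+1/p)$-flow if and only if it has a $\beta$-orientation for $\beta=0$ \cite{jaeger}. We call $G$ \emph{$(2+1/p)$-flow-critical} if it has no such flow while $G/e$ has one for every edge $e$.

The case $p=1$ has received the most attention, because Tutte's $3$-flow Conjecture is equivalent to the statement that each $3$-flow-critical graph has a vertex of degree three \cite{lmsww}. Li, Ma, Shi, Wang, and Wu \cite{lmsww} showed that a $3$-flow-critical graph on $n$ vertices has at most $4n-10$ edges. They conjectured that for $n\ge 7$ the true maximum is $3n-8$, the size of the critical graph obtained from $K_{3,n-3}$ by adding an edge inside the part of size three. Better bounds were later obtained for graphs on a fixed surface \cite{dm} and under restrictions on degrees \cite{adlmss}.

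Very recently, Jafari \cite{jafari} and Naserasr \cite{naserasr} proved that edge-connectivity $4p+2$ guarantees a circular $(2+1/p)$-flow. Lemma~\ref{round} below is a weighted form of this result, and we claim no novelty for it. Applied directly, it shows that a $3$-flow-critical graph has no subgraph with three edge-disjoint spanning trees, which gives the bound $3n-4$. This leaves four edges to be saved. We save three of them.

It is convenient to work with a larger class of graphs. A graph is \emph{strongly $\mathbb{Z}_q$-connected} if it has a $\beta$-orientation for every boundary $\beta$; for $q=3$ this is the usual $\mathbb{Z}_3$-connectivity. A graph is \emph{$q$-reduced} if none of its subgraphs on at least two vertices is strongly $\mathbb{Z}_q$-connected. Put
\[
d(2)=1,\qquad d(3)=d(4)=2,\qquad d(n)=3\quad\text{for } n\ge 5 .
\]

\begin{theorem}\label{main}
Let $q\ge 3$ be odd. A $q$-reduced graph on $n\ge 2$ vertices has at most $q(n-1)-d(n)-1$ edges.
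\end{theorem}

\begin{corollary}\label{critical}
A $(2+1/p)$-flow-critical graph on $n\ge 5$ vertices has at most $(2p+1)(n-1)-4$ edges. In particular, a $3$-flow-critical graph on $n\ge 5$ vertices has at most $3n-7$ edges.
\end{corollary}

Li, Luo, and Wang \cite{llw} determined that the largest $3$-reduced graphs on $2,3,4,5,6,7$ vertices have $1,3,6,8,11,13$ edges, respectively. Thus Theorem~\ref{main} is sharp for $q=3$ and $n\le 6$. We have not been able to remove the last edge for all $n\ge 7$, so the conjecture itself remains open. The next theorem describes the remaining obstacle.

\begin{theorem}\label{last}
Suppose that some $3$-reduced graph on $n\ge 7$ vertices has more than $3n-8$ edges, and let $G$ be such a graph with $n$ minimum. Then $G$ is triangle-free, is $5$-edge-connected, and has at least $14$ vertices of degree five.
\end{theorem}

Such a graph would contradict the conjecture of Jaeger, Linial, Payan, and Tarsi \cite{jlpt} that all $5$-edge-connected graphs are $\mathbb{Z}_3$-connected. Hence the bound $3n-8$ holds for $7\le n\le 13$, and for all $n\ge 7$ it follows from the triangle-free case of their conjecture.

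Our proof shares its use of balanced valuations and parity with Luko\v{t}ka's computation of the circular flow number of Goldberg snarks \cite{lukotka}. He passes to a balanced valuation, uses parity to show that its worst set must have a large edge-cut, and then shows by counting that no such cut is that large. We consider cuts in an auxiliary complete graph, over which we spread the edges that $G$ lacks for $q$ disjoint spanning trees. Parity will force an offending set to cut at least two thirds of this complete graph, while for $n\ge5$ no set cuts more than three fifths.

\section{Balanced valuations}

For $S\subseteq V(G)$, let $e(S)$ be the number of edges with both ends in $S$, and let $\partial(S)$ be the number of edges joining $S$ to $V(G)-S$. For a function $b$ on $V(G)$ we write $b(S)=\sum_{v\in S}b(v)$. A \emph{valuation} is a mapping $b:V(G)\to\mathbb{Z}$ such that
\begin{itemize}
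\item $b(V(G))=0$, and
\item $b(v)\equiv\partial(\{v\}) \pmod 2$ for every vertex $v$.
\end{itemize}
It is \emph{balanced} if $b(S)\le\partial(S)$ for all $S\subseteq V(G)$. Balanced valuations were brought into flow theory by Jaeger \cite{jaegerBV}. We need the following form of Hakimi's orientation theorem.

\begin{theorem}[\cite{hakimi}]\label{hakimi}
If $b$ is a balanced valuation of $G$, then $G$ has an orientation in which the outdegree minus the indegree of each vertex $v$ equals $b(v)$.
\end{theorem}

A \emph{$\beta$-valuation} is a valuation congruent to the boundary $\beta$ modulo $q$. One always exists. Indeed, as $q$ is odd, we can satisfy the congruences modulo $2$ and modulo $q$ at each vertex. The sum of the chosen values is then a multiple of $2q$, and we subtract it at one vertex.

The next lemma is our counterpart of the parity lemma in \cite{lukotka}.

\begin{lemma}\label{parity}
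If $G$ has no $\beta$-orientation, then for every $\beta$-valuation $b$ there is a set $S$ with $b(S)\ge\partial(S)+2$.
\end{lemma}
\begin{proof}
By Theorem~\ref{hakimi}, some set $S$ has $b(S)>\partial(S)$. Both $b(S)$ and $\partial(S)$ have the parity of the sum of the degrees in $S$.
\end{proof}

We will choose the valuation by means of an electrical network. Let $V$ be a set of size $n\ge2$, and assign a positive weight $w_{uv}$ to each edge of the complete graph on $V$. Let $w[X]$ be the total weight of the edges inside $X$. We call $w$ \emph{admissible} if
\[
w[V]=n-1\qquad\text{and}\qquad w[X]<|X|-1\quad\text{whenever } 2\le |X|<n .
\]
Given positive conductances $c_{uv}$, let $L$ be the Laplacian, defined by $(L\pi)(u)=\sum_{v\neq u} c_{uv}(\pi(u)-\pi(v))$. It is positive definite on the space of vectors with sum zero, and we denote its inverse on that space by $L^+$. Let $\chi_{uv}$ be the vector with $1$ at $u$, $-1$ at $v$, and $0$ elsewhere. The \emph{effective resistance} between $u$ and $v$ is $R_{uv}=\langle\chi_{uv},L^+\chi_{uv}\rangle$.

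The following lemma is known in the language of maximum-entropy random spanning trees, see \cite{agmos}. We include the short proof.

\begin{lemma}\label{conduct}
If $w$ is admissible, then there are positive conductances such that $c_{uv}R_{uv}=w_{uv}$ for all distinct $u,v\in V$.
\end{lemma}
\begin{proof}
For $n=2$ any conductance works, so let $n\ge 3$. For a set $A$ of edges of the complete graph, let $w(A)$ be its weight and $r(A)$ the size of a largest forest in $A$. If $A$ is nonempty and omits some edge, then $r(A)>w(A)$. This follows from $w[V]=n-1$ and the positivity of $w$ when $(V,A)$ is connected. Otherwise it follows from admissibility applied to the components. Let $\varepsilon>0$ be the minimum of $r(A)-w(A)$ over all these sets.

For a real vector $t$ indexed by the edges, put
\[
F(t)=\log\sum_T \exp\Big(\sum_{f\in T}t_f\Big)-\sum_f w_ft_f ,
\]
where $T$ runs over the spanning trees. Adding a constant to all coordinates of $t$ does not change $F$, so we may assume $\min_f t_f=0$. Let $A_s=\{f: t_f>s\}$. The greedy algorithm yields a tree with $r(A_s)$ edges in $A_s$ for every $s$, and therefore
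\[
F(t)\ge\int_0^\infty\big(r(A_s)-w(A_s)\big)\,ds\ge\varepsilon\max_f t_f .
\]
Hence $F$ attains its minimum, say at $t$. Set $c_f=\exp(t_f)$ and choose a spanning tree with probability proportional to the product of its conductances. The equation $\partial F/\partial t_{uv}=0$ says that this tree contains $uv$ with probability $w_{uv}$. By Kirchhoff's theorem \cite[Chapter~4]{lp}, the same probability equals $c_{uv}R_{uv}$.
\end{proof}

\begin{lemma}\label{round}
Let $w$ be admissible and let $y\in\mathbb{R}^V$ have sum zero. Then there is $z\in\mathbb{Z}^V$ with sum zero such that $x=y-z$ satisfies
\[
x(S)\le\frac12\sum_{u\in S,\ v\notin S}w_{uv}\qquad\text{for every } S\subseteq V .
\]
\end{lemma}
\begin{proof}
Take the conductances from Lemma~\ref{conduct}. Choose $z$ so that $\langle x,L^+x\rangle$ is minimum, which is possible as the form is positive definite, and put $\pi=L^+x$. Replacing $x$ by $x-\chi_{uv}$ changes the form by $R_{uv}-2(\pi(u)-\pi(v))$, so this number is nonnegative. Consequently
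\[
c_{uv}(\pi(u)-\pi(v))\le c_{uv}R_{uv}/2=w_{uv}/2
\]
for all distinct $u,v$. Since $x=L\pi$, the sum of the left-hand sides over $u\in S$ and $v\notin S$ is $x(S)$.
\end{proof}

Finally, we recall a standard fact about contraction.

\begin{lemma}\label{contract}
Let $H$ be a strongly $\mathbb{Z}_q$-connected subgraph of $G$ and let $\beta$ be a boundary of $G$. Define a boundary $\beta'$ of $G/H$ by summing $\beta$ over $V(H)$. If $G/H$ has a $\beta'$-orientation, then $G$ has a $\beta$-orientation. In particular, if $G/H$ is strongly $\mathbb{Z}_q$-connected, then so is $G$.
\end{lemma}
\begin{proof}
Copy the orientation of $G/H$ to $G$, and orient arbitrarily the remaining edges outside $E(H)$. What is still required at the vertices of $H$ sums to zero modulo $q$, so it can be supplied by an orientation of $H$.
\end{proof}

\section{The proof}

We begin with Theorem~\ref{main}. Assume for contradiction that $G$ is a counterexample with the least number $n$ of vertices, and let $V=V(G)$. Subgraphs of $q$-reduced graphs are $q$-reduced, so we may assume that $G$ has exactly $q(n-1)-d(n)$ edges. As $G$ is not strongly $\mathbb{Z}_q$-connected, we can fix a boundary $\beta$ for which $G$ has no $\beta$-orientation.

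Let $m_{uv}$ be the number of edges joining $u$ and $v$. We distribute the $d(n)$ missing edges evenly among all pairs of vertices by setting
\[
\theta=d(n)\Big/\binom n2\qquad\text{and}\qquad w_{uv}=\frac{m_{uv}+\theta}{q}.
\]

\begin{claim}\label{adm}
The weighting $w$ is admissible.
\end{claim}
\begin{proof}
All weights are positive and their sum is $n-1$. Let $2\le|X|<n$. The minimality of $n$ gives $e(X)\le q(|X|-1)-d(|X|)-1$. Since $q\,w[X]=e(X)+\theta\binom{|X|}{2}$, it suffices to check that
\[
\theta\binom{|X|}{2}<d(|X|)+1 .
\]
If $|X|\ge 3$, the left-hand side is less than $d(n)\le 3$ and the right-hand side is at least $3$. If $|X|=2$, then $n\ge 3$ and $\theta\le 2/3$.
\end{proof}

\begin{claim}\label{almost}
There is a $\beta$-valuation $b$ such that $b(S)\le\partial(S)+\theta\,|S|\,(n-|S|)$ for every $S\subseteq V$.
\end{claim}
\begin{proof}
Let $b_0$ be any $\beta$-valuation. By Claim~\ref{adm} we may apply Lemma~\ref{round} to $y=b_0/(2q)$. With the resulting vector $z$, put $b=b_0-2qz=2qx$. Then $b$ is again a $\beta$-valuation, and
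\[
b(S)\le q\sum_{u\in S,\ v\notin S}w_{uv}=\partial(S)+\theta\,|S|\,(n-|S|).\qedhere
\]
\end{proof}

Lemma~\ref{parity}, applied to this valuation, provides a set with a large cut in the auxiliary complete graph.

\begin{claim}\label{large}
There is a set $S\subseteq V$ with $\theta\,|S|\,(n-|S|)\ge 2$.
\end{claim}

On the other hand, $|S|\,(n-|S|)\le\lfloor n^2/4\rfloor$. For $n=2,3,4,5$ the number $\theta\lfloor n^2/4\rfloor$ equals $1$, $4/3$, $4/3$, $9/5$, respectively. For $n\ge 6$ it is at most $3n/(2n-2)\le 9/5$. This contradicts Claim~\ref{large} and proves Theorem~\ref{main}.

\medskip

To obtain Corollary~\ref{critical}, it is enough to show that a $(2+1/p)$-flow-critical graph $G$ is $q$-reduced. Suppose that $H$ is a strongly $\mathbb{Z}_q$-connected subgraph of $G$ on at least two vertices. Then $H$ is connected, so it has an edge $e$. The graph $G/e$ has a $0$-orientation, and thus so does its contraction $G/H$. By Lemma~\ref{contract}, $G$ has one too, a contradiction.

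\bigskip

We turn to Theorem~\ref{last}, so from now on $q=3$. With four missing edges in place of three, the final estimate above would be slightly larger than $2$, and we have to argue differently. We use lifting of edges together with a potential in the style of Kostochka and Yancey \cite{ky}.

Let $G$ and $n$ be as in Theorem~\ref{last}. By the result of \cite{llw} quoted in the introduction, $n\ge 8$. Define
\[
\rho(H)=3|V(H)|-|E(H)| .
\]
Theorem~\ref{main} shows that $G$ is simple and that $\rho(G)=7$. Together with the minimality of $n$, it also shows that a $3$-reduced graph $H$ on $s$ vertices, where $2\le s<n$, satisfies $\rho(H)\ge\mu(s)$, with
\[
\mu(2)=5,\qquad \mu(3)=\mu(4)=6,\qquad \mu(5)=\mu(6)=7,\qquad \mu(s)=8\quad\text{for } s\ge 7 .
\]

\begin{claim}\label{lift}
Let $G'$ arise from a subgraph of $G$ by adding one new edge. Suppose that $G'$ is not $3$-reduced, and that either $|V(G')|=n$ and $\rho(G')=8$, or $|V(G')|=n-1$ and $\rho(G')=7$. Then $G'$ is $\mathbb{Z}_3$-connected.
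\end{claim}
\begin{proof}
Let $X$ be a maximal set of at least two vertices such that $G'[X]$ is $\mathbb{Z}_3$-connected, and suppose that $X\ne V(G')$. As $G$ is $3$-reduced, both ends of the new edge lie in $X$.

The graph $R=G'/G'[X]$ is $3$-reduced. Indeed, its subgraphs avoiding the contracted vertex are subgraphs of $G$. A nontrivial $\mathbb{Z}_3$-connected subgraph containing that vertex would, by Lemma~\ref{contract}, contradict the maximality of $X$.

Put $s=|X|$ and $t=|V(R)|$. Then $2\le s,t<n$ and $s+t=|V(G')|+1\ge 8$. We have $\rho(G'[X])\ge\rho(G[X])-1\ge\mu(s)-1$ and $\rho(R)=\rho(G')-\rho(G'[X])+3$. Therefore
\[
\mu(s)+\mu(t)\le\rho(G')+4 .
\]
If $\rho(G')=8$, this inequality forces $s+t\le 8$, whereas $s+t=n+1\ge 9$. If $\rho(G')=7$, it forces $s+t\le 6$. Both cases are impossible.
\end{proof}

\begin{claim}
$G$ is triangle-free.
\end{claim}
\begin{proof}
Suppose that $uvw$ is a triangle. Form $G'$ by replacing the edges $wu$ and $wv$ with a second edge $uv$. Then $\rho(G')=8$, and $G'$ is not $3$-reduced because it has parallel edges. By Claim~\ref{lift}, $G'$ is $\mathbb{Z}_3$-connected. Directing the path $uwv$ in the same way as the new edge shows that $G$ is $\mathbb{Z}_3$-connected, a contradiction.
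\end{proof}

\begin{claim}\label{degree}
Every vertex of $G$ has degree at least five.
\end{claim}
\begin{proof}
If $v$ has degree at most three, then $\rho(G-v)\le 7$, contrary to $\mu(n-1)=8$. Suppose that $v$ has degree four, and let $u$ and $w$ be two of its neighbours. Form $G'$ by adding an edge $uw$ to $G-v$. Then $\rho(G')=7<\mu(n-1)$, so $G'$ is not $3$-reduced. By Claim~\ref{lift}, it is $\mathbb{Z}_3$-connected.

Let $\beta$ be any boundary of $G$. The two edges at $v$ other than $vu$ and $vw$ can be oriented to contribute $0$, $2$, or $-2$ at $v$, hence to contribute $\beta(v)$. The remaining requirements form a boundary of $G'$. Orient $G'$ accordingly and direct the path $uvw$ in the same way as the new edge. This gives a $\beta$-orientation of $G$, so $G$ is $\mathbb{Z}_3$-connected, a contradiction.
\end{proof}

\begin{claim}
$G$ is $5$-edge-connected.
\end{claim}
\begin{proof}
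By Claim~\ref{degree}, we only need to consider sets $S$ with $2\le|S|\le n-2$. For these,
\[
\partial(S)=\rho(G[S])+\rho(G-S)-\rho(G)\ge\mu(|S|)+\mu(n-|S|)-7\ge 5 ,
\]
where the last inequality uses $n\ge 8$.
\end{proof}

Finally, $\sum_{v}(6-\deg v)=2\rho(G)=14$. By Claim~\ref{degree}, only the vertices of degree five contribute positively to this sum, and each contributes $1$. Hence there are at least $14$ of them, and the proof of Theorem~\ref{last} is complete.

\end{document}
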